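\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{Main}{Theorem \ref{main}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand{\cB}{\mathcal B}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sm}{\setminus}

\begin{document}
\title{A cactus theorem for all end cuts of bounded size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Evangelidou and Papasoglu encoded the end cuts of least cardinality of a graph by a cactus. We remove the minimality assumption. For every connected graph and every $k$ we construct an automorphism invariant cactus, some of whose cycles have a hub, such that each cut with at most $k$ edges is a sum of $O(k^9)$ cuts displayed by the cactus. A cut which is minimal for some set of ends is given, on that set, by a single displayed cut. For finite graphs we obtain the bound $O(k^2)$, which is best possible.
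\end{abstract}
\maketitle

\section{Introduction and Preliminaries}

By a theorem of Dinits, Karzanov and Lomonosov \cite{DKL}, the smallest edge cuts of a finite graph are the minimal cuts of a cactus. Dinitz and Vainshtein \cite{DV} proved this for the smallest cuts splitting a given set of vertices. Evangelidou and Papasoglu \cite{EP} proved it for the smallest cuts separating ends. Their cactus is invariant under automorphisms, which is what makes it useful in group theory. Wilkes \cite{W} extended their work to vertex cuts.

Less is known about larger cuts. In a finite graph, the cuts of size less than $6/5$ times the minimum have a polygon representation \cite{BG}. Dicks and Dunwoody \cite{DD} (see also \cite{D}) constructed an invariant tree whose edges generate, by Boolean operations, all cuts of size at most $k$. The number of generators needed for one cut is not bounded in terms of $k$, and a long cycle shows that no invariant tree gives such a bound. DeVos and Mohar \cite{DM} described the finite sets with small boundary in vertex transitive graphs. Bourneuf, Carmesin, Kurkofka and Planken \cite{BCKP} approximated by a cactus the vertex separations of order $k$ of a graph in which all smaller separations have a side of size at most $q$. Their error is $2^{(q+k)^{O(1)}}$.

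We show that in an arbitrary graph one invariant cactus-like structure encodes \emph{all} cuts of size at most $k$, each by polynomially many of its own cuts.

Let $\Gamma=(V,E)$ be a connected graph, not necessarily locally finite. For $A\subset V$ put $A^*=V\sm A$, let $\delta A$ be the set of edges between $A$ and $A^*$, and put $d(A)=|\delta A|$. We call $A$ a \emph{cut} if its \emph{size} $d(A)$ is finite, and a \emph{$k$-cut} if $d(A)\le k$. As in \cite{EP}, an \emph{end} is a class of rays not separated by any cut, and a cut \emph{contains} an end if it contains almost all vertices of its rays. A cut $A$ \emph{splits} a set of vertices and ends if both $A$ and $A^*$ contain a member of it. Otherwise $A$ is \emph{constant} on the set. The \emph{sum} of sets is their symmetric difference.

\begin{Def}
A \emph{cactus tree} for $\Gamma$ consists of a tree $T$, a map $\phi:V\to V(T)$ and, at some vertices of finite degree of $T$, a cyclic order (up to reversal) on all or all but one of the incident edges. A \emph{branch} is the preimage under $\phi$ of a component of $T-e$, where $e$ is an edge. The \emph{elementary sets} are $V$, the branches, and the unions of branches lying beyond consecutive edges of a cyclic order. The cactus tree is \emph{invariant} if $\Aut(\Gamma)$ acts on it so that $\phi$ is equivariant.
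\end{Def}

Suppose that every cyclic order involves all edges at its vertex. Replacing these vertices by cycles gives a cactus in the sense of \cite{EP}, whose minimal cuts give the elementary sets. A vertex at which one edge is left out is called a \emph{hub}. One may picture it as the centre of a wheel; it plays the role of the inside atoms of \cite{BG}. If all branches are cuts, then every end of $\Gamma$ orients the edges of $T$, so $\phi$ extends to a map from the ends of $\Gamma$ to the vertices and ends of $T$.

All constants in the $O$-notation are absolute. Our main result is the following.

\begin{Main}
Let $\Gamma$ be a connected graph and $k\ge1$. There is an invariant cactus tree for $\Gamma$, whose elementary sets are cuts, with the following properties.
\begin{enumerate}
\item[(a)] Every $k$-cut is a sum of $O(k^9)$ elementary sets.
\item[(b)] Let $\Omega$ be any set of ends and vertices, and let $A$ be a $k$-cut of least size among the cuts splitting $\Omega$. Then a single elementary set, of size $d(A)$, induces the same partition of $\Omega$ as $A$.
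\end{enumerate}
\end{Main}

The cuts encoded in \cite{EP} are those in (b) with $\Omega$ the set of all ends. For (b) alone an ordinary cactus suffices (Theorem \ref{exact}). In section \ref{finite} we show that the exponent in (a) cannot be less than $2$, and that $2$ is the right exponent for finite graphs. We have not determined the best exponent for infinite graphs, nor whether hubs can be avoided in (a).

The proof has two parts. In section \ref{cuts} we build a canonical tree in which every $k$-cut is concentrated at $O(k^4)$ vertices. In section \ref{cells} we expand each of these vertices, using a walk in a quotient graph.

\section{Trees and torsos}

Write $e(A,B)$ for the number of edges between disjoint sets $A,B$. Counting edges gives
\begin{equation}\label{sub}
d(A\cap B)+d(A\cup B)=d(A)+d(B)-2e(A\sm B,B\sm A),
\end{equation}
\begin{multline}\label{triple}
d(A\cap B\cap C)+d(A\sm(B\cup C))+d(B\sm(A\cup C))\\
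+d(C\sm(A\cup B))\le d(A)+d(B)+d(C).
\end{multline}
The \emph{corners} of $A,B$ are $A\cap B$, $A\sm B$, $B\sm A$ and $A^*\cap B^*$. A cut is \emph{tight} if both its sides are nonempty and connected.

\begin{Lem}\label{fin}
Only finitely many tight $n$-cuts separate two given vertices. Only finitely many have four nonempty corners with a given cut $A$.
\end{Lem}
\begin{proof}
An edge lies in $\delta B$ for only finitely many tight $n$-cuts $B$ \cite[Proposition 4.1]{TW}. Apply this to the edges of a path joining the two vertices, and to those of a finite connected subgraph $F$ containing $\delta A$. If $F$ lies on one side of a tight cut, the other side lies in $A$ or in $A^*$.
\end{proof}

Let $\cB_n$ be the Boolean algebra generated by the $n$-cuts. Following \cite{DD}, a cut of size $n\ge1$ is \emph{thin} if it is not in $\cB_{n-1}$. Thin cuts are tight.

Let $T$ be a tree with a map $\phi:V\to V(T)$. The \emph{legs} of a vertex $t$ are the preimages of the components of $T-t$. The \emph{torso} $H_t$ is obtained from $\Gamma$ by contracting each leg to a vertex. We regard sets of vertices of $H_t$ as subsets of $V$. Given a cactus tree for $H_t$, we may \emph{expand} $t$: we replace $t$ by this tree, and attach each edge at $t$ to the image of the corresponding leg.

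A \emph{rounding} of a cut $S$ at $t$ is a set $S_t$ of vertices of $H_t$ which agrees with $S$ outside the legs that $S$ splits. A finite set $Z\subset V(T)$ \emph{resolves} $S$ if $S$ is constant on the preimage of every component of $T-Z$.

\begin{Lem}\label{sum}
If $Z$ resolves $S$ and the $S_t$ are roundings, then $S+\sum_{t\in Z}S_t$ is a sum of at most $4|Z|+1$ elementary sets.
\end{Lem}
\begin{proof}
In the subtree spanned by $Z$, let $F$ be the set of edges incident with $Z$. Then $|F|\le4|Z|$. A component of $T-F$ is either a component of $T-Z$, or consists of some $t\in Z$ and the components of $T-t$ missing $Z$. Over a component of the second kind $S=S_t$. In both cases $S+\sum S_t$ is constant over the component, and the lemma follows.
\end{proof}

The \emph{hull} of $S$ is the subtree spanned by the images of the endpoints of the edges of $\delta S$.

\begin{Lem}\label{round}
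Suppose that all branches are thin. Then $S$ does not split a branch coming from a half-tree disjoint from its hull, so the vertices of the hull resolve $S$. At every $t$ there is a rounding with $d(S_t)\le d(S)$.
\end{Lem}
\begin{proof}
The first claim holds because branches are connected. In particular $S$ splits finitely many legs of $t$. If $X$ is one of them, then one of $X\cap S$, $X\sm S$ has size at least $d(X)$, since $X$ is thin. By \eqref{sub}, one of $S\cup X$, $S\sm X$ has size at most $d(S)$. Treat the split legs in turn.
\end{proof}

\section{Cut sets}\label{cuts}

We construct trees $T_0,T_1,\dots$, where $T_0$ is a point and $T_n$ is obtained by expanding vertices of $T_{n-1}$. No choices are made, so the trees are invariant. Some vertices will be declared \emph{tubes}; these are not expanded afterwards. The following will hold.
\begin{enumerate}
\item[(T1)] Every branch of $T_n$ is a thin $n$-cut.
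\item[(T2)] Every $n$-cut is a Boolean combination of branches of $T_n$ and cuts of torsos of tubes.
\end{enumerate}
A set of vertices of a torso is \emph{negligible} if it is a finite set of legs. If $t$ is not a tube, every generator in (T2) is constant outside one leg of $t$. Hence:
\begin{enumerate}
\item[(T3)] If $t\in V(T_n)$ is not a tube, every cut of $H_t$ lying in $\cB_n$ has a negligible side.
\end{enumerate}

\subsection{Equivalent cuts}
Fix a vertex $t$ of $T_{n-1}$ which is not a tube, and put $H=H_t$. By (T3), a cut of $H$ with no negligible side has size at least $n$. We call it \emph{essential} if its size is $n$. Essential cuts are thin, hence tight. From \eqref{sub} we get:
\begin{enumerate}
\item[$(*)$] If $A,B$ are essential and neither $A\cap B$ nor $A^*\cap B^*$ is negligible, then $A\cap B$ and $A\cup B$ are essential, and no edge joins $A\sm B$ to $B\sm A$.
\end{enumerate}
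Two cuts of $H$ are \emph{equivalent} if their sum is negligible. A \emph{class} is an equivalence class of essential cuts. We write $a\le b$ if $A\sm B$ is negligible for $A\in a$, $B\in b$. In that case $A\cap B\in a$ and $A\cup B\in b$. In particular each class is closed under finite unions and intersections. A class with no least member is called a \emph{tail}.

\begin{Lem}\label{tail}
Let $a$ be a tail and $A\in a$. Every finite set is missed by some member of $a$, and no cut divides $A$ into two non-negligible parts.
\end{Lem}
\begin{proof}
Take a strictly decreasing sequence $A_j$ in $a$. Its intersection is empty by Lemma \ref{fin}. Given a cut $B$, for large $j$ the connected set $A_j$ contains no endpoint of an edge of $\delta B$, so $B$ does not split it.
\end{proof}

\subsection{Crossing cuts}
Two classes \emph{cross} if none of the corners of their representatives is negligible. A class crossing no other is \emph{isolated}.

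\begin{Lem}\label{skeleton}
There is a tree $\Sigma$ whose half-trees $\Sigma_a$ correspond to the isolated classes $a$, respecting order and complements. Every other class is, up to equivalence, an arc $a_i\cup\dots\cup a_j$ at a \emph{cyclic vertex} of $\Sigma$. This is a vertex whose complementary half-trees $\Sigma_{a_1},\dots,\Sigma_{a_m}$, $4\le m<\infty$, are cyclically ordered so that the unions of $a_i$'s which are classes are exactly the proper arcs.
\end{Lem}
\begin{proof}
If $a\le c\le b$ and $A\subset B$ represent $a,b$, then $c$ has a member between $A$ and $B$. So there are finitely many such $c$, by Lemma \ref{fin}. A nested system with finite intervals is the system of half-trees of a tree \cite[Chapter II]{DD}. This gives $\Sigma$.

If $A,B$ represent crossing classes, their corners are essential by $(*)$. No essential cut $C$ is equivalent to $(A+B)^*$, since \eqref{triple} would give $4n\le3n$. A family of bipartitions of a finite set which contains the corners, but not the sum, of any two crossing members is the family of minimal cuts of a cactus \cite{DN,FJ}. Take a finite set of at least two classes which is connected under crossing, and apply this to the classes in the Boolean algebra it generates modulo negligible sets. Crossing cuts of a cactus lie on one cycle. So the atoms $a_1,\dots,a_m$ have a cyclic order whose proper arcs are the classes in the algebra. Each of the given classes crosses at least $m-3$ arcs. By Lemma \ref{fin}, every component of the crossing relation is therefore finite, and we may assume that our set is a whole component.

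Let $b$ be a class outside this component, so that $b$ crosses no arc. If $b$ divides $a_i$, then the complement of $a_{i-1}\cup a_i$ lies on one side of $b$, and so does that of $a_i\cup a_{i+1}$. These complements overlap, so $a_i^*$ lies on one side of $b$. If $b$ divides no atom, it is an atom or the complement of one. Hence the $a_i$ are isolated, and they give all the edges at a vertex of $\Sigma$.
\end{proof}

\subsection{Placing the legs}
The next lemma is the projection of Dinitz and Vainshtein \cite{DV}, adapted to infinite graphs; see also \cite{BP}.

\begin{Lem}\label{path}
For each vertex $u$ of $H$ there is a finite path $P(u)$ in $\Sigma$, possibly a point, such that an isolated class $a$ has a member containing $u$ if and only if $\Sigma_a$ meets $P(u)$.
\end{Lem}
\begin{proof}
Let $U$ be the set of isolated classes with a member containing $u$. It is closed upwards and contains $a$ or $a^*$ for each $a$. It has no infinite descending chain: taking intersections would give infinitely many tight $n$-cuts separating $u$ from a fixed vertex. It has no three classes with disjoint half-trees: for members $A,B,C$ containing $u$, \eqref{triple} would give $d(A\cap B\cap C)=0$.

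If only one side of an edge of $\Sigma$ is in $U$, direct the edge towards that side. All edges behind it are then directed the same way. So the undirected edges span a subtree with no ray and no vertex of degree three or more, and all other edges point to it. If every edge is directed, all edges point to one vertex.
\end{proof}

By Lemma \ref{tail}, if $a$ is a tail then it is isolated and $\Sigma_a$ is a leaf. If $a$ and $a^*$ are both tails, then $\Sigma$ is a single edge, and we declare $t$ a tube. Otherwise let $\Sigma'$ be the barycentric subdivision of $\Sigma$. We place each vertex $u$ of $H$ at the \emph{midpoint} of $P(u)$, with one exception: if $P(u)$ is the edge of a tail $a$, we place $u$ at the leaf $\Sigma_a$.

\begin{Lem}\label{mid}
For either half of the edge of $a$, the set $W$ of vertices placed on the side of $\Sigma_a$ is a member of $a$.
\end{Lem}
\begin{proof}
We first show that for $v\in W$ and $u\notin W$ some member of $a$ contains $v$ but not $u$. This is clear unless both $P(u)$ and $P(v)$ contain the edge of $a$. Suppose they do, and that every member containing $v$ contains $u$. Choose $A\in a$ with $u\notin A$. If $c<a$ and $v\in C\in c$, then $A\cup C\in a$ contains $v$, so $u\in C$. Thus $P(u)$ goes at least as far into $\Sigma_a$ as $P(v)$. By symmetry it goes no further into $\Sigma_{a^*}$. Hence $u\in W$, a contradiction.

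Since $a$ is closed under finite unions and intersections, it now suffices to show that $W$ lies between two members of $a$. If neither $a$ nor $a^*$ is a tail, take the least and the greatest member. Otherwise we may assume that $a$ is a tail with greatest member $A$. A vertex of $A\sm W$ lies in a member $B$ of a class $b<a^*$. All corners of $A,B$ are then nonempty, so there are finitely many such $B$, and each $A\cap B$ is finite. So $A\sm W$ is finite, and some member of $a$ misses it by Lemma \ref{tail}.
\end{proof}

We obtain $T_n$ by expanding every vertex which is not a tube into its tree $\Sigma'$. Lemma \ref{mid} gives (T1). By Lemmas \ref{sum} and \ref{round}, it suffices to check (T2) for $n$-cuts of torsos of $T_{n-1}$. For these it follows from Lemmas \ref{skeleton} and \ref{mid}.

\subsection{Cyclic sets and tubes}
Let $c$ be a cyclic vertex of $\Sigma$, and let $X_i\in a_i$ be the corresponding legs of $c$ in $T_n$. The vertices of $H$ placed at $c$ form a negligible set $M$. So the torso of $c$ consists of finitely many legs, and $c$ is unchanged at later stages.

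\begin{Lem}\label{cyclic}
There is a canonical partition $M=M_1\cup\dots\cup M_m$, some of whose parts may be empty, such that every edge of $H_c$ lies in one of the sets $X_i\cup M_i\cup X_{i+1}$. These sets are connected. Every arc of the cyclic sequence $X_1,M_1,X_2,\dots,M_m$ is an $n$-cut.
\end{Lem}
\begin{proof}
Let $A_i\in a_i$ and $A_j\in a_j$, where $i,j$ are distinct and not consecutive. Suppose first that $A_i,A_j$ are disjoint. The arcs $a_i\cup\dots\cup a_{j-1}$ and $a_{i+1}\cup\dots\cup a_j$ have members $B,B'$ with $A_i\subset B\sm B'$ and $A_j\subset B'\sm B$. By $(*)$ no edge joins $A_i$ to $A_j$. In general this applies to $A_i$ and $A_j\sm A_i$. As $A_j$ is connected, $A_i$ and $A_j$ are always disjoint.

Let $u\in M$. Using $(*)$ to pass to shorter and shorter arcs, we find that $u$ lies in a member of some $a_i$. So $P(u)\ne\{c\}$, and $P(u)$ contains two edges at its midpoint $c$. They are consecutive by the above. Put $u$ in $M_i$ if they are those of $a_i$ and $a_{i+1}$. The first paragraph now gives the claim about edges.

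The $n$ edges leaving $X_i$ thus fall into a forward and a backward set. Any two of these $2m$ sets which have some $X_j$ on each side contain together at least $n$ edges. If one set had fewer than $n/2$ edges, then both sets of some $X_j$ would have more than $n/2$. Hence all have $n/2$ edges, and all arcs are $n$-cuts. Finally $X_i\cup M_i\cup X_{i+1}$ is essential, hence connected.
\end{proof}

\begin{Lem}\label{tube}
Let $t$ be a tube created at stage $n$, with classes $a,a^*$. Then $t$ can be expanded, invariantly under its stabilizer, into a line or a path with one or two edges, whose branches lie in $a$ and $a^*$. In the case of a line, let $X_1\subset\dots\subset X_m$ be consecutive branches, $m>2n$, and let $S$ be a cut of $H_t$ such that no edge of $\delta S$ has an endpoint in $X_m\sm X_1$. Then $S$ is constant on $X_{m-2n}\sm X_1$.
\end{Lem}
\begin{proof}
We minimize crossings as in \cite{DK}. For $A\in a$ let $\mu(A)$ be the number of members of $a$ incomparable with $A$. It is finite by Lemma \ref{fin}. Let $A,B\in a$ be incomparable. A set comparable with one (or both) of $A,B$ is comparable with one (or both) of $A\cap B,A\cup B$. Taking $A$ and $B$ themselves into account, $\mu(A\cap B)+\mu(A\cup B)<\mu(A)+\mu(B)$. So the minimizers of $\mu$ form a chain, with finite intervals. Take the orbit of one minimizing pair $\{A,A^*\}$. By Lemma \ref{fin} it defines a path onto which $H_t$ maps, and the stabilizer is transitive on the edges of this path. So the path has at most two edges, or is a line with a translation of length $s\le2$.

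In the latter case call two edges of $\delta X_i$ \emph{$j$-related} if their endpoints outside $X_i$ are equal or are joined by a path in $X_{i+js}\sm X_i$. The $(j+1)$-st relation on $\delta X_i$ is determined by the $j$-th relation on $\delta X_{i+s}$, which is a translate of the $j$-th relation on $\delta X_i$. So these increasing equivalence relations are constant as soon as two consecutive ones agree, which happens within $n$ steps. The limit has one class, since $X_i^*$ is connected. Thus for $i=m-2n$ the cut $S$ is constant on the outer endpoints of $\delta X_i$. Every vertex of $X_i\sm X_1$ is joined to one of them through $X_i\sm X_1$, since $X_1^*$ is connected.
\end{proof}

\begin{Thm}\label{exact}
For every $k$ there is an invariant cactus tree without hubs, whose elementary sets are $k$-cuts, which satisfies (b) of Theorem \ref{main}.
\end{Thm}
\begin{proof}
In $T_k$ expand the tubes by Lemma \ref{tube}, making one choice for each orbit. At each cyclic vertex move each nonempty $M_i$ to a new neighbouring vertex, and use the cyclic order of Lemma \ref{cyclic}.

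Let $\Omega,A$ be as in (b), and $n=d(A)$. No branch of $T_{n-1}$ splits $\Omega$, so $\Omega$ is mapped to one vertex or end of $T_{n-1}$. By Lemma \ref{round} it is a vertex $t$, and some rounding $A_t$ of size $n$ splits $\Omega$ as $A$ does. Negligible sets contain no member of $\Omega$. If $t$ were a tube of $T_{n-1}$, then by Lemma \ref{tail} $A_t$ would be equivalent to a smaller cut, which would split $\Omega$. So $t$ is not a tube and $A_t$ is essential. Its class contains an elementary set by Lemmas \ref{skeleton}, \ref{mid}, \ref{cyclic} and \ref{tube}.
\end{proof}

\subsection{Arbitrary cuts}
A cut might alternate many times along its hull. The choice of midpoints prevents this.

\begin{Lem}\label{resolve}
Every $k$-cut $S$ is resolved by $O(k^4)$ vertices of $T_k$.
\end{Lem}
\begin{proof}
Call a vertex of the hull of $S$ in $T_n$ \emph{special} if it is the image of an endpoint of an edge of $\delta S$, or has degree at least three in the hull. Call the other vertices of the hull \emph{plain}. There are $O(k)$ special vertices, and their degrees in the hull add up to $O(k)$. A \emph{hull leg} is a leg given by an edge of the hull. We count the other legs of a vertex of the hull, on which $S$ is constant, as part of that vertex.

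\emph{Step 1. Let $t$ be a plain vertex of $T_n$. In the part of $T_k$ arising from $t$ there are at most three vertices, including those where the two hull legs of $t$ are attached, whose removal leaves pieces on which $S$ is constant.}

We may assume that $t$ is not a tube. Let $x,y$ be its hull legs. The cut $S$ divides the other vertices of $H_t$ into two sets with no edge between them. Their sizes as cuts add up to at most $d(x)+d(y)\le2n$. By (T3) one of the two sets, say $M$, is negligible.

Consider the graph formed by the edges incident with $M$. Among the sets $N\subset M$ minimizing the size of $N\cup\{x\}$ in this graph, there is a least one $N^-$ and a greatest one $N^+$. Let $X$ be an essential cut, at a later stage, of a vertex arising from $t$. Changing $X$ inside $M$ adds to it an element of $\cB_n$. As $X$ is thin, this cannot decrease its size. So if $X$ does not separate $x$ from $y$, it does not split $M\cup\{x,y\}$. If it does, the part of $M$ on the side of $x$ is a minimizer.

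It follows that $N^-$ is always placed with $x$, and $M\sm N^+$ with $y$. Moreover, if $X$ meets $N^+\sm N^-$, then adding all of $N^+\sm N^-$ to $X$ does not change its size. By induction on the stage, the legs in $N^+\sm N^-$ always have the same path and are placed together. This gives the three vertices.

\emph{Step 2. Let $t$ be a special vertex of $T_{n-1}$, expanded into $\Sigma'$. Consider a path of $\Sigma'$ in the hull whose inner vertices are plain and carry no hull leg of $t$. After deleting $O(n^2)$ inner vertices, $S$ is constant on each remaining run of inner vertices.}

Let $X_1\subset\dots\subset X_m$ be the essential cuts given by the edges of the path, and $D=X_m\sm X_1$. Put
\[X_{ij}=X_1\cup(X_i\cap D\cap S)\cup(X_j\cap D\cap S^*).\]
No edge joins $D\cap S$ to $D\cap S^*$, so $d(X_{ij})+d(X_{ji})=d(X_i)+d(X_j)=2n$. As $X_1\subset X_{ij}\subset X_m$, all $X_{ij}$ are essential. Suppose that $D\cap S$ has a non-negligible part at one inner vertex and $D\cap S^*$ has one at another. Then an edge between the two gives a class crossing that of $X_{1m}$ or $X_{m1}$, although it is isolated. So after deleting at most one vertex and treating the two subpaths separately, we may assume that one of $D\cap S$, $D\cap S^*$ is negligible. Call it $M$. Then $X_i\cup M$ and $X_i\sm M$ belong to the class of $X_i$. It suffices to show that there are $O(n^2)$ different paths $P(u)$ with $u\in M$.

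Let $a$ be the class of $X_1$, and let $u\in M$. Let $X_1\cup N$, with $N\subset M$, be the least member of $a$ containing $X_1\cup\{u\}$. Let $L$ be the set of neighbours of $N$ in $X_1$; it is nonempty. We claim that a class $c\le a$ has a member containing $u$ if and only if it has one containing $L$. If $u\in C\in c$, then $C\cup X_1\in a$ contains $N$, and $L\subset C$ by $(*)$. Conversely let $L\subset C\in c$. We may assume $C\subset X_1$. Then
\[d(C\cup N)-d(C)=d(X_1\cup N)-d(X_1)=0,\]
so $C\cup N\in c$. This proves the claim.

Thus, for isolated $c\le a$, the half-tree $\Sigma_c$ meets $P(u)$ exactly when it contains an endpoint of $P(z)$ for every $z\in L$. Mark the endpoints of the edge of $a$, and the endpoints of $P(z)$ for the at most $n$ vertices $z\in X_1$ incident with $\delta X_1$. The endpoint of $P(u)$ in $\Sigma_a$ lies in the subtree spanned by the marked vertices. It is marked or is a branch point of this subtree, since otherwise $P(u)$ would continue. So there are $O(n)$ possibilities for it. The same argument with $X_m^*$ applies to the other endpoint.

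\emph{Step 3.} At each stage $n\le k$ consider the parts of the hull arising from special vertices of $T_{n-1}$. Select their plain vertices which carry an old hull leg. These and the special vertices cut the parts into $O(k)$ paths, on which we select the vertices given by Step 2. In all we select $O(k^4)$ vertices. Let $Z$ consist of the vertices given by Step 1 for each of them, and of the special vertices of $T_k$.

By downward induction on $n$, every hull leg of a selected or special vertex $t$ of $T_n$ is attached, in the part of $T_k$ arising from $t$, at a vertex of $Z$. So $Z$ cuts off each run of Step 2 and each piece of Step 1. What remains are the legs of special vertices of $T_k$ which are not hull legs. Hence $Z$ resolves $S$.
\end{proof}

\section{Cells}\label{cells}

It remains to encode the $k$-cuts of a single torso. Let $f$ be a function from the vertices of a cactus tree to $[0,1]$. Suppose that at each vertex with a cyclic order the value of $f$ is the mean of its values at the cyclically ordered neighbours. The \emph{variation} of $f$ is the sum of $|f(x)-f(y)|$ over the edges $xy$ belonging to no cyclic order and over the pairs $x,y$ of consecutive neighbours in a cyclic order. For uniformly random $\theta\in(0,1)$, the expected number of these pairs separated by $\{f>\theta\}$ equals the variation. Hence:
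\begin{enumerate}
\item[$(**)$] If $f$ has variation $v$, then for some $\theta\in(0,1)$ the preimage of $\{f>\theta\}$ is a sum of at most $v+1$ elementary sets.
\end{enumerate}

\subsection{Transitive graphs}
Write $\beta(r)$ for the cardinality of a ball of radius $r$ in a connected, locally finite, vertex transitive graph. Tessera and Tointon \cite[Corollary 1.5]{TT} (see also \cite{HT}) proved that there are absolute constants $\varepsilon>0$ and $C_1$ such that
\begin{equation}\label{growth}
\beta(\rho)\le\varepsilon\rho^2\quad\Longrightarrow\quad\beta(r)\le C_1(r/\rho)\beta(\rho)\text{ for all }r\ge\rho.
\end{equation}
We take $\varepsilon$ small, which forces such a $\rho$ to be large.

\begin{Lem}\label{ring}
Let a finite connected vertex transitive graph satisfy $\beta(\rho)\le\varepsilon\rho^2$. Either its diameter is $O(\rho)$, or it has an invariant, cyclically ordered partition into blocks such that vertices in equal or consecutive blocks are at distance $O(\rho)$.
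\end{Lem}
\begin{proof}
Let $\eta=10^{-5}$ and let $M$ be a large integer constant. By \eqref{growth} there is $h=M^i\rho$, with $i$ bounded, such that $\beta(Mh)\le(1+\eta)M\beta(h)$. Put $R=Mh$ and assume that the diameter is at least $2R$. Then every vertex $x$ is the midpoint of a geodesic $\gamma$ of length $2R$. The ball $B(x,R)$ contains at least $(1-\eta)M$ disjoint $h$-balls centred on $\gamma$. If some $z\in B(x,R/2)$ were further than $10\eta R$ from $\gamma$, a geodesic from $z$ to $x$ would carry the centres of $3\eta M$ more, which is impossible. So projection to $\gamma$ gives a \emph{chart} $\psi:B(x,R/2)\to\mathbb Z$ changing distances by at most $20\eta R$.

We turn $\psi$ into an exact coordinate by counting; compare \cite[section 3]{DM}. For $u\in B(x,R/4)$ let $s_u(z)$ be the sign of $\psi(z)-\psi(u)$ if $z$ is further than $R/100$ from $u$, and $0$ otherwise. Put $p(u)=-\sum_{z\in B(x,R/2)}s_u(z)$. If $\psi(v)-\psi(u)\ge R/50$, then $s_v\le s_u$, strictly at $v$, so $p(v)>p(u)$.

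For $u,v\in B(x,R/10)$ the difference $s_u-s_v$ is supported in $B(x,R/4)$. On this ball any two charts centred within $R/10$ of $x$ agree up to an isometry of the line and an error much smaller than $R/100$. So they give the same signs, up to a common reversal. Thus $p$ is determined on $B(x,R/10)$ up to $p\mapsto\pm p+c$.

Define the block of $x$ as its level set of $p$. It lies within $R/40$ of $x$, and the next level sets above and below lie within $R/20$. By the last paragraph the blocks form an invariant partition, in which each block has an invariantly defined pair of neighbours. Adjacent vertices are joined through the intermediate level sets. So the blocks form a single cycle.
\end{proof}

\begin{Lem}\label{gadget}
Let a group $K$ act transitively on the edges of a connected, locally finite, loopless graph $\Lambda$. Let $\cY$ be an orbit of vertices, of degree $\Delta$, with $|\cY|\ge2$. Let $c:V(\Lambda)\to\{0,1\}$ have finite support and change its value along at most $\kappa\Delta$ edges.
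\begin{enumerate}
\item[(a)] If $\kappa<1$, then $c$ is constant on $\cY$.
\item[(b)] If $\Lambda$ is finite, there is a $K$-invariant rooted cactus tree with set of leaves $\cY$, independent of $c$, with the following property. The function assigning to each vertex the mean of $c$ over the leaves below it has variation $O(\kappa^2)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) This is Mader's atom argument \cite{M}. Among the finite sets splitting $\cY$ choose $A$ with $d(A)$ minimal, and then with $|A|$ minimal. Suppose that $A$ spans an edge. Moving this edge into $\delta A$ gives $gA\ne A$ meeting $A$. If $A\cap\cY=gA\cap\cY$, then $A\cap gA$ contradicts the choice of $A$, by \eqref{sub}. Otherwise $A\sm gA$ does. So $A$ spans no edge, and $d(A)\ge\Delta$.

(b) We may assume $\kappa\ge1$. Join two vertices of $\cY$ if they are adjacent or have a common neighbour outside $\cY$. This gives a connected vertex transitive graph $\Lambda'$. Let $\rho$ be least with $\beta(\rho)\le\varepsilon\rho^2$ in $\Lambda'$, and apply Lemma \ref{ring}. In the first case take a star. In the second take a root with the blocks as cyclically ordered children, each joined to its vertices.

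We average as in \cite{CS}. If $y,y'$ are at distance at most $\ell$ in $\Lambda'$, then translating a path between them by a random $g\in K$ gives
\begin{equation}\label{avg}
\Pr\bigl(c(gy)\ne c(gy')\bigr)\le2\ell\kappa/|\cY|.
\end{equation}
Apply this to all pairs, or to the pairs in equal or consecutive blocks. It shows that the variation is $O(\rho\kappa)$. So we may assume $\rho>200\kappa/\varepsilon$.

Let $\mu$ be the number of vertices of $\cY$ with the rarer value. The variation is at most $4\mu$, so it suffices to bound $\mu$. Put $h=\lfloor\rho/2\rfloor$; then $\beta(h-1)\ge\varepsilon\rho^2/5$. Call $y$ exceptional if at least half of some $h$-ball containing $y$ has the other value. By \eqref{avg}, at most $2\rho\kappa\beta(\rho)$ ordered pairs at distance at most $\rho$ have different values. So at most $20\rho\kappa<\varepsilon\rho^2/10$ vertices are exceptional. Two $h$-balls with adjacent centres therefore share a vertex which is not exceptional, and have the same majority. Hence $\mu<\varepsilon\rho^2/10$.

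Let $\ell$ be least with $\varepsilon\ell^2\ge2\mu$. Then $\ell<\rho$, so $\beta(\ell)\ge2\mu$. At least $\mu\beta(\ell)$ ordered pairs at distance at most $\ell$ thus have different values. Now \eqref{avg} gives $\mu\le2\ell\kappa=O(\kappa\sqrt\mu)$, so $\mu=O(\kappa^2)$.
\end{proof}

\subsection{Sweeping}
Let $G$ act on a locally finite graph $H$ so that the two endpoints of every edge lie in different orbits. This can be arranged by subdividing the edges, and cuts extend to the subdivision without change of size. Put $Q=H/G$. For a connected subgraph $Q'$ of $Q$, the components of its preimage are called \emph{$Q'$-cells}. They are permuted transitively by $G$, and the stabilizer of a cell is transitive on its intersection with each orbit.

Let $Q'\subset Q''$ be finite connected subgraphs of $Q$, where the $Q'$-cells are finite. We construct a $G$-invariant rooted forest, the \emph{sweep} of $(Q',Q'')$. Its leaves are the $Q'$-cells and the vertices over $V(Q'')\sm V(Q')$.

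Take a closed walk using each edge of $Q'$ twice, followed by two rounds of a closed walk using each edge of $Q''$ twice. Let $V_0,E_1,V_1,\dots,E_N,V_N$ be the orbits of vertices and edges visited. An \emph{$(i,j)$-cell} is a cell of the subgraph traced between times $i$ and $j$. Its \emph{trace} is its intersection with $V_j$.

We maintain a set of living indices. Index $0$ is born at time $0$. Index $j$ is born at time $j$ if $V_j$ lies outside $Q'$ and is visited for the first time. At each time $j$ we first discard the indices $i$ whose $(i,j)$-cells are infinite. Then, among indices whose traces form the same partition of $V_j$, we keep only the least. The partitions of the living indices are invariant and strictly nested. So \emph{the cardinality of the traces at least doubles from each living index to the next older one.}

The forest starts when the walk in $Q'$ is completed. It has a node $(j,B)$ for each trace $B$ of an index living at time $j$. The $Q'$-cells are identified with the initial nodes of index $0$. When $j>0$ is born, each $v\in V_j$ is attached as a leaf to $(j,\{v\})$.

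Let $i$ be living at time $j-1$, let $X$ be an $(i,j)$-cell, and let $\cY$ be the set of $(i,j-1)$-cells in $X$. We call $(i,j,X)$ a \emph{step}, and put $m=|\cY|$. If $m=1$, join the node of the cell in $\cY$ to the node $(j,X\cap V_j)$. If $m\ge2$, contracting the cells in $\cY$ turns $X$ into a graph $\Lambda$ with edge set $X\cap E_j$. Lemma \ref{gadget} applies to $\Lambda$ and the stabilizer of $X$. If $m$ is finite, insert the tree of that lemma above the nodes of $\cY$ and join its root to $(j,X\cap V_j)$. If $m$ is infinite, the step is called \emph{infinite}, and the nodes of $\cY$ become roots.

Because of the second round, only index $0$ can be living at time $N$. Its nodes are the remaining roots, and correspond to finite $Q''$-cells. Every node has finitely many leaves below it, since they lie in the corresponding cell.

Let $S$ be a finite set of vertices, with $s$ edges of $\delta S$ over $Q''$. Put $f(j,B)=|S\cap B|/|B|$, and let $f$ be the indicator of $S$ on the leaves which are vertices. Then $f$ agrees with this indicator on all leaves not split by $S$.

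\begin{Lem}\label{sweep}
The function $f$ extends to the sweep with variation $O(s^2)$. If in each infinite step $S$ meets at most $\nu$ cells of $\cY$, where $\nu\ge1$, then the values of $f$ at the roots coming from infinite steps add up to $O(s\nu)$.
\end{Lem}
\begin{proof}
For a finite $(i,j)$-cell $X$ and $i\le l\le j$, let $f_l(X)$ be the proportion of $X\cap V_l$ lying in $S$. Put
\[b(X)=\min\bigl(f_j(X),1-f_j(X)\bigr),\qquad w(X)=\sum_{l=i+1}^j\frac{|\delta S\cap X\cap E_l|}{|X\cap E_l|}.\]
The endpoints of a random edge of $X\cap E_l$ are uniformly distributed in $X\cap V_{l-1}$ and $X\cap V_l$. So $|f_l(X)-f_{l-1}(X)|$ is at most the $l$-th term of $w(X)$.

For a step $(i,j,X)$ let $\Delta_0$ be the number of edges of $E_j$ incident with the trace of a cell in $\cY$, and put $\sigma=|\delta S\cap X\cap E_j|/\Delta_0$. By the doubling of the traces, the values of $\sigma$ at time $j$ add up to at most $2|\delta S\cap E_j|$. The walk uses each edge at most six times, so $\sum\sigma\le12s$, the sum being over all steps. Put $\kappa=0$ if $m=1$, and otherwise
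\[\kappa=\sigma+\sum_{Y\in\cY}\bigl(b(Y)+w(Y)\bigr).\]

Let $m\ge2$. Define $c(Y)$ by rounding $f_{j-1}(Y)$ to the nearer of $0,1$, and let $c$ be the indicator of $S$ on the other vertices of $\Lambda$. If $c$ changes along an edge, then the edge is in $\delta S$, or one of its endpoints lies in a cell $Y$ and disagrees with $c(Y)$. Among the edges with an endpoint in $Y\cap V_{j-1}$, a proportion $b(Y)$ disagrees there. For $Y\cap V_j$, if it is nonempty, the proportion is at most $b(Y)+w(Y)$. So $c$ and $\kappa$ satisfy the hypothesis of Lemma \ref{gadget}.

If $2\le m<\infty$, then $b(X)\le\kappa/2$. This is trivial for $\kappa\ge1$. For $\kappa<1$ the function $c$ is constant on $\cY$, so $b(X)\le(\sigma+\sum b(Y))/m$. Also $w(X)=(\sigma+\sum w(Y))/m$. For the potential $p=b+3w$ these give
\[p(X)\le\sum_{Y\in\cY}p(Y)+4\sigma-\kappa/2.\]
This inequality also holds if $m=1$, and if $m=\infty$ with $p(X)=0$. The potential of an index is zero at its birth, and discarding an index does not increase the total. Summing over all steps, $\sum\kappa\le8\sum\sigma=O(s)$.

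A step with $m=1$ contributes at most $\sigma$ to the variation. In a step with $2\le m<\infty$, give the inner vertices of the inserted tree the values of Lemma \ref{gadget}(b). Using $f$ instead of $c$ at its leaves costs at most $\kappa$, and so does the edge above its root. So the variation is $O(\sum\sigma+\sum\kappa+\sum\kappa^2)=O(s^2)$.

In an infinite step with $\kappa<1$ we have $c=0$ on $\cY$, so the values at its roots add up to at most $\kappa$. If $\kappa\ge1$, they add up to at most $\nu\le\kappa\nu$.
\end{proof}

\begin{Lem}\label{fintorso}
A finite connected graph has an invariant cactus tree in which, for every $k\ge1$, each $k$-cut is a sum of $O(k^2)$ elementary sets.
\end{Lem}
\begin{proof}
Take the sweep with $Q'$ a vertex and $Q''=Q$. It is a tree. Apply Lemma \ref{sweep} and $(**)$.
\end{proof}

\subsection{Infinite torsos}
In this subsection $G$ acts on an infinite connected graph $H$, which may have a distinguished fixed vertex $r$. All other vertices have finite degree. A set is \emph{small} if it is finite and does not contain $r$. We assume that \emph{every $k$-cut has a small side}. This is preserved by subdividing the edges, so we can sweep in $H-r$.

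\begin{Lem}\label{few}
In an infinite step of a sweep in $H-r$, a small $k$-cut $S$ meets $O(k^4)$ cells of $\cY$.
\end{Lem}
\begin{proof}
Let $\Lambda'$ be the vertex transitive graph on $\cY$ defined in the proof of Lemma \ref{gadget}. Let $A$ be the set of cells which lie in $S$ and contain no endpoint of an edge of $\delta S$. The other cells meeting $S$, and the cells in the outer boundary $\partial A$ of $A$ in $\Lambda'$, contain such an endpoint. So there are at most $2k$ of them.

We use two theorems of DeVos and Mohar \cite[Theorems 1.9 and 3.1]{DM}. Let $A'$ be a finite nonempty set in an infinite, connected, locally finite, vertex transitive graph, with $A'\cup\partial A'$ connected and $|\partial A'|=b$. They show that either $|A'|\le2b^3+b^2$, or the graph has an invariant partition into blocks of cardinality at most $b/2$, arranged invariantly as a line, with vertices in equal or consecutive blocks at distance at most $b$.

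Apply this to the components of $A\cup\partial A$. We may assume that the second alternative occurs. Then some $g\in G$ stabilizes $\Lambda'$ and shifts it by one or two blocks, so $\langle g\rangle$ has at most $2k$ orbits on $\cY$. Fix $Y\in\cY$ and $x\in Y$, and put $I=\{n:g^nY\in A\}$. It suffices to show $|I|=O(k^3)$. By local finiteness $\langle g\rangle$ acts freely on the component of $x$ in $H-r$.

Suppose that some orbit of $\langle g\rangle$ misses $S$. Join $x$ to it by a shortest path. The edges of this path lie in distinct orbits, so its translates are edge disjoint. For $n\in I$ the $n$-th translate contains an edge of $\delta S$. Hence $|I|\le k$.

Otherwise there is no vertex $r$, and $H/\langle g\rangle$ is finite. Join $Y$ to $gY$ by a path of length at most $4k$ in $\Lambda'$. If exactly one of $n,n+1$ lies in $I$, the $n$-th translate of this path meets $\partial A$. So $I$ is a union of $O(k^2)$ intervals. Lift a spanning tree of $H/\langle g\rangle$ to a tree $F$ containing $x$. The trees $g^nF$ partition the vertices, and $S$ splits at most $k$ of them. So if $|I|$ exceeds a suitable multiple of $k^3$, then $k+1$ consecutive trees lie in $S$.

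Suppose that an edge joins $F$ to $g^aF$ with $a>k$. Its translates extend these $k+1$ trees to disjoint infinite connected subgraphs. Each contains an edge of $\delta S$, which is impossible. So no edge jumps over the $k+1$ trees. The vertices outside $S$ in the earlier trees then form a $k$-cut with two infinite sides, a contradiction.
\end{proof}

\begin{Lem}\label{inftorso}
There is a $G$-invariant cactus tree for $H$, in which every elementary set has a small side, such that every $k$-cut is a sum of $O(k^5)$ elementary sets.
\end{Lem}
\begin{proof}
Put $Q=(H-r)/G$. It is enough to express the small $k$-cuts $S$.

\emph{Case 1: every vertex lies in finitely many connected small $k$-cuts.} We partition the vertices of $Q$ into finite connected subgraphs, called pieces. Each finite component of $Q$ is a piece. In an infinite component take a rooted spanning tree. Take a ball about the root which is not contained in the image of any connected small $k$-cut, and add the finite components of its complement in the tree. This is a piece. Repeat this in each of the remaining infinite subtrees.

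Sweep each piece, with $Q'$ a vertex. Join all roots to a new vertex, at which we place $r$ and set $f=0$. We count the finite cells of pieces which meet $S$. At most $k$ are split by $S$. One contained in $S$ lies in a component of $S$, so its piece is a finite component of $Q$. It is then a component of $H-r$, joined to $r$ by an edge of $\delta S$. So there are at most $k$ of these too. By Lemmas \ref{sweep} and \ref{few} the variation of $f$ is $O(k^5)$, and $(**)$ applies.

\emph{Case 2: some vertex lies in infinitely many connected small $k$-cuts.} A sequence of them converges pointwise to an infinite $k$-cut avoiding $r$. Its complement is small, so there is no vertex $r$. Adding this complement to late terms of the sequence does not increase their size. So every finite set lies in a small $k$-cut. This has two consequences. The complement of a finite set has just one infinite component, since otherwise we would find a $k$-cut with two infinite sides. Also, by Lemma \ref{few}, there are no infinite steps, so all cells of finite subgraphs of $Q$ are finite.

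For a cell $Y$ let $Y^+$ be its union with the finite components of $H-Y$. Exhaust $Q$ by finite connected subgraphs $Q_0\subset Q_1\subset\cdots$, where $Q_0$ is a vertex. Let them grow so fast that, for each $Q_j$-cell $Y$, the $Q_{j+1}$-cell $X\supset Y$ contains all edges incident with $Y^+$, and $X-Y^+$ is connected. The $Q_j$-cells, $j\ge1$, form a tree under inclusion. Map each vertex of $H$ to the first cell containing it. Our cactus tree is obtained by expanding the $Q_j$-cells by the sweep of $(Q_{j-1},Q_j)$.

Call a cell $X$ \emph{passive} if it contains no edge of $\delta S$, or if all such edges in $X$ lie in one grandchild $W$. The sets $\delta S\cap X$ form a laminar family with fewer than $2k$ nonempty members. So at most $4k$ cells are not passive. If $X$ is passive, then $S$ is constant on $X$, or on the connected set $X-W^+$ respectively. This set contains the vertices mapped to $X$, and the sets of two adjacent passive cells intersect. So the cells which are not passive resolve $S$. At each of them Lemma \ref{sweep} and $(**)$ give a rounding which is a sum of $O(k^2)$ elementary sets. By Lemma \ref{sum}, $S$ is a sum of $O(k^3)$ elementary sets.
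\end{proof}

We can now assemble the cactus tree.

\begin{Thm}\label{main}
Let $\Gamma$ be a connected graph and $k\ge1$. There is an invariant cactus tree for $\Gamma$, whose elementary sets are cuts, with the following properties.
\begin{enumerate}
\item[(a)] Every $k$-cut is a sum of $O(k^9)$ elementary sets.
\item[(b)] Let $\Omega$ be any set of ends and vertices, and let $A$ be a $k$-cut of least size among the cuts splitting $\Omega$. Then a single elementary set, of size $d(A)$, induces the same partition of $\Omega$ as $A$.
\end{enumerate}
\end{Thm}
\begin{proof}
We expand each vertex $t$ of $T_k$ so that every $k$-cut of $H_t$ becomes a sum of $O(k^5)$ elementary sets. We do this for one vertex in each orbit, invariantly under its stabilizer, and transport the result.

Let $t$ be a cyclic vertex. Expand it as in Theorem \ref{exact}, and then expand the vertex of each $M_i$ by Lemma \ref{fintorso}. By Lemma \ref{cyclic}, a $k$-cut $S$ of $H_t$ splits at most $k$ of the sets $X_i\cup M_i\cup X_{i+1}$. So it is a sum of at most $k$ arcs and at most $k$ sets $S\cap M_i$, each of size at most $2k$. This uses $O(k^3)$ elementary sets.

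Let $t$ be neither a cyclic vertex nor a tube. By (T3), no $k$-cut of $H_t$ separates two vertices which are not legs. Identify these vertices, if there are any, to one vertex $r$. Every $k$-cut of the resulting graph has a small side, so Lemma \ref{fintorso} or Lemma \ref{inftorso} applies.

Let $t$ be a tube, and expand it by Lemma \ref{tube}. If we get a finite path, then each of its at most three torsos is finite or, by Lemma \ref{tail}, satisfies the hypothesis of Lemma \ref{inftorso}. If we get a line, its torsos are finite. A $k$-cut $S$ of $H_t$ is then resolved by $O(k^2)$ vertices of the line: by Lemma \ref{tube} we can take the images of the endpoints of $\delta S$ and the $2k$ vertices preceding each of them. In both cases expand the new vertices by Lemma \ref{fintorso} or \ref{inftorso}. Lemmas \ref{sum} and \ref{round} give the bound $O(k^5)$.

Every elementary set is one of those of Theorem \ref{exact}, or has a side which is a finite union of legs. So it is a cut. Property (a) follows from Lemmas \ref{sum}, \ref{round} and \ref{resolve}. Property (b) holds because all elementary sets of Theorem \ref{exact} have been kept.
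\end{proof}

\section{Finite graphs and lower bounds}\label{finite}

For finite graphs one cactus tree serves for all $k$ at once, and the order of magnitude of the bound is exact.

\begin{Thm}
Every finite connected graph has an invariant cactus tree in which each cut of size $k\ge1$ is a sum of $O(k^2)$ elementary sets. For infinitely many $k$ there is a finite graph with a $k$-cut which, in every invariant cactus tree, needs at least $k^2/16$ elementary sets.
\end{Thm}

The upper bound is Lemma \ref{fintorso}. The lower bound is the following example.

\begin{Ex}
Let $p\ge5$ be prime and let $\Gamma$ be the square grid on $\mathbb Z_p\times\mathbb Z_p$. No subgroup of order $p$ is preserved by all symmetries of the square, so $\Aut(\Gamma)$ is primitive on the vertices. Consider an invariant cactus tree. The translates of a branch with fewer than $p^2/2$ vertices are equal or disjoint. So every branch has a side with at most one vertex.

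Suppose that some arc at a vertex $t$ has at least two vertices on each side. Then all legs of $t$ have at most one vertex. Only one vertex of the tree can have this property, so $t$ is fixed. We obtain an invariant cyclic order on $V$. This is impossible, as $\mathbb Z_p\times\mathbb Z_p$ does not embed in a dihedral group.

Hence a sum of $N$ elementary sets has a side with at most $N$ vertices. A square of side $m=(p-1)/2$ is a cut of size $k=4m$, and it needs at least $m^2=k^2/16$ elementary sets.
\end{Ex}

Attach a ray to each vertex of this grid. The same argument, with ends in place of vertices, shows that the bound in Theorem \ref{main}(a) must be at least quadratic, even if cuts inducing the same partition of the ends are identified. It remains open whether a quadratic bound holds for all infinite graphs.

\begin{thebibliography}{BCKP}
\bibitem[BP]{BP} S. Baswana, A. Pandey, \emph{The connectivity carcass of a vertex subset in a graph: both odd and even case}, arXiv:2503.06266.
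\bibitem[BG]{BG} A. A. Bencz\'ur, M. X. Goemans, \emph{Deformable polygon representation and near-mincuts}, in: Building Bridges, Bolyai Soc. Math. Stud. 19, 2008.
\bibitem[BCKP]{BCKP} R. Bourneuf, J. Carmesin, J. Kurkofka, T. Planken, \emph{An approximate cactus-decomposition for vertex-connectivity}, arXiv:2611.01772.
\bibitem[CS]{CS} T. Coulhon, L. Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana 9 (1993).
\bibitem[DM]{DM} M. DeVos, B. Mohar, \emph{Small separations in vertex transitive graphs}, arXiv:1110.4885.
\bibitem[DD]{DD} W. Dicks, M. J. Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.
\bibitem[DKL]{DKL} E. A. Dinits, A. V. Karzanov, M. V. Lomonosov, \emph{On the structure of a family of minimal weighted cuts in a graph}, in: Studies in Discrete Optimization, Nauka, 1976.
\bibitem[DN]{DN} Y. Dinitz, Z. Nutov, \emph{Cactus tree type models for families of bisections of a set}, manuscript.
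\bibitem[DV]{DV} Y. Dinitz, A. Vainshtein, \emph{The connectivity carcass of a vertex subset in a graph and its incremental maintenance}, Proc. STOC 1994, 716--725.
\bibitem[D]{D} M. J. Dunwoody, \emph{Structure trees, networks and almost invariant sets}, arXiv:1601.06965.
\bibitem[DK]{DK} M. J. Dunwoody, B. Kr\"on, \emph{Vertex cuts}, J. Graph Theory 80 (2015).
\bibitem[EP]{EP} A. Evangelidou, P. Papasoglu, \emph{A cactus theorem for end cuts}, arXiv:1110.5084.
\bibitem[FJ]{FJ} T. Fleiner, T. Jord\'an, \emph{Coverings and structure of crossing families}, Math. Program. 84 (1999), 505--518.
\bibitem[HT]{HT} T. Hutchcroft, M. Tointon, \emph{Non-triviality of the phase transition for percolation on finite transitive graphs}, arXiv:2104.05607.
\bibitem[M]{M} W. Mader, \emph{Minimale $n$-fach kantenzusammenh\"angende Graphen}, Math. Ann. 191 (1971).
\bibitem[TT]{TT} R. Tessera, M. Tointon, \emph{A finitary structure theorem for vertex-transitive graphs of polynomial growth}, Combinatorica 41 (2021); arXiv:1908.06044.
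\bibitem[TW]{TW} C. Thomassen, W. Woess, \emph{Vertex-transitive graphs and accessibility}, J. Combin. Theory Ser. B 58 (1993).
\bibitem[W]{W} G. R. Wilkes, \emph{On the structure of vertex cuts separating the ends of a graph}, Pacific J. Math. 278 (2015), 479--510.
\end{thebibliography}

\end{document}
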